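\documentclass{article}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[margin=4cm]{geometry}
\usepackage[american]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}}

\newcommand*\re{\mathbb{R}}
\newcommand*\delomega{\partial\Omega}


\begin{document}

\title{A Calculus Proof of the Isoperimetric Inequality With Perimeter Density $|x|^p$ in $\re^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Csat\'o's inequality
$$
  \left(\frac{|\Omega|}{\pi}\right)^{\frac{p+1}{2}}\leq\frac{1}{2\pi}\int_{\delomega}|x|^pd\sigma,
$$
valid for arbitrary $\Omega\subset\re^2$ if $p\geq0,$ and for connected $\Omega$ containing the origin if $p\geq-1.$ The Cauchy-Schwarz inequality in polar coordinates reduces it to a one-variable integral, which is estimated by a reflection. The same computation gives all cases of equality. We use no conformal mapping, no symmetrization and no minimizers, and the classical isoperimetric inequality is obtained, not assumed.
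\end{abstract}

\section{Introduction}

Consider a bounded open set $\Omega\subset\re^2$ whose boundary is piecewise $C^1.$ We write $|\Omega|$ for its area and $d\sigma$ for arc length. The subject of this note is the inequality
\begin{equation}\label{eq:main}
  \left(\frac{|\Omega|}{\pi}\right)^{\frac{p+1}{2}}\leq\frac{1}{2\pi}\int_{\delomega}|x|^pd\sigma,
\end{equation}
which for $p=0$ is the classical isoperimetric inequality. Csat\'o \cite{Csato1} proved it for all $\Omega$ if $p\geq0,$ and for connected $\Omega$ containing the origin if $p\geq-1.$ This answered a question of D\'iaz-Harman-Howe-Thompson \cite{Diaz} on isoperimetric problems with density. The range $p\geq1$ is easy and goes back to Betta-Brock-Mercaldo-Posteraro \cite{Betta}. The difficulty lies in the range $|p|<1.$

The proof in \cite{Csato1} rests on the Riemann mapping theorem, the regularity of the conformal map up to the boundary, and the area theorem. Sets not containing the origin are treated by a separate geometric construction, and the case of equality by a further analysis, for $C^2$ boundaries. Equality with $0\in\delomega$ and $0<p<1$ was left open, and was excluded in \cite{Csato2} by means of the Euler-Lagrange equation.

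Later work has gone towards greater generality. Alvino-Brock-Chiacchio-Mercaldo-Posteraro \cite{Alvino} obtained the case $p\geq0$ in higher dimensions, using rearrangements and the classical isoperimetric inequality. McGillivray \cite{McGillivray} found the sharp range in which centered discs are optimal when area and perimeter both carry power weights, and Fan-Li-Zhang \cite{Fan} recently did so in dimensions at least $3$ for nonnegative perimeter exponents. McGillivray's theorem contains \eqref{eq:main} for $0<p<1,$ but not for $p<0.$ Its proof establishes existence and regularity of a minimizer, symmetrizes it, and then rules out noncircular boundaries by two inequalities for the polar angle swept out by a stationary curve.

Our proof works directly on the given boundary curve. One pointwise inequality, adapted to the smallest and largest values of $|x|$ on the curve, bounds the weighted length from below by an area term, a winding number term and an explicit integral. By Fubini's theorem this integral is an integral of the swept angle over a family of stationary curves. The angle, in turn, is estimated by pairing two radii and using $e^s+e^{-s}\geq2.$ Both signs of $p$ and all positions of the origin are handled together.

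Several ingredients are borrowed. Applying the Cauchy-Schwarz inequality between the extreme values of one coordinate is the idea of Schmidt's proof \cite{Schmidt} of the classical inequality. Enclosing the curve in an annulus goes back to Bonnesen \cite{Bonnesen}, and for $p=0$ our estimate \eqref{eq:final} is an inequality of his type. Identity \eqref{eq:fubini} is the relation between radial action and apsidal angle known from central force motion. For $p>0$ the statement of Lemma \ref{lemma:angle} is a special case of the two angle inequalities of \cite{McGillivray}, which are proved there by comparing distribution functions. What appears to be new is the reflection proof of this lemma, and its use to estimate an arbitrary curve instead of a minimizer.

\section{The Weighted Isoperimetric Inequality}

By a piecewise $C^1$ boundary we mean a finite union of disjoint piecewise $C^1$ Jordan curves, each having $\Omega$ on exactly one side. Thus $\Omega$ has finitely many components. Each is the interior of one of these curves, its \emph{outer curve}, with finitely many holes removed. The outer unit normal is denoted by $\nu,$ and $B_R$ is the disc of radius $R$ about the origin.

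\begin{theorem}\label{theorem:main}
For a nonempty bounded open set $\Omega\subset\re^2$ with piecewise $C^1$ boundary we have:
\smallskip

(i) Inequality \eqref{eq:main} is valid for $p\geq-1,$ provided $\Omega$ is connected and contains the origin.
\smallskip

(ii) For $p\geq0$ it is valid with no further condition on $\Omega.$
\smallskip

(iii) Equality in (i) or (ii) forces $\Omega$ to be a disc, whose center is the origin unless $p=0.$
\end{theorem}

\begin{remark}
This contains all of Theorem 1 in \cite{Csato1}. Parts (iii) and (iv) of that theorem are merged into (iii) above, without the hypotheses $\delomega\in C^2$ and $0\notin\delomega.$
\end{remark}

We first dispose of the easy range by the known divergence argument, see \cite{Alvino}, Section 5.1.
\smallskip

\begin{proof}[Proof (Theorem \ref{theorem:main} for $p\geq1$).]
Let $|\Omega|=\pi R^2.$ Since $|x|^{p-1}$ is nondecreasing in $|x|$ and $|\Omega\setminus B_R|=|B_R\setminus\Omega|,$
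\begin{align*}
  \int_{\delomega}|x|^pd\sigma&\geq\int_{\delomega}|x|^{p-1}\langle x,\nu\rangle\,d\sigma
  =(p+1)\int_\Omega|x|^{p-1}dx\\
  &\geq(p+1)\int_{B_R}|x|^{p-1}dx=2\pi R^{p+1}.
\end{align*}
Equality requires $\nu=x/|x|$ almost everywhere. Then every boundary curve is a circle about the origin with $\Omega$ on its inner side. Two consecutive such circles would bound an annulus lying both inside and outside $\Omega.$ So there is only one, and $\Omega=B_R.$
\end{proof}
\smallskip

For $|p|<1$ we need some notation. Put $q=p+1\in(0,2).$ Given $\beta>0,$ define for $c\in\re$ and $r>0$
$$
  u_c(r)=\frac{\beta r^2+c}{r^q},\qquad c^*=\max_{r>0}\,(r^q-\beta r^2)>0.
$$
Note that $|u_c(r)|<1$ if and only if $f_c(r^2)>0,$ where
\begin{equation}\label{eq:concave}
  f_c(z)=z^{q/2}-|\beta z+c|\quad\text{ is strictly concave on }[0,\infty).
\end{equation}
Let $\psi(w)=w/\sqrt{1-w^2}$ for $|w|<1$ and $\psi(w)=0$ otherwise. This function is odd, increasing on $(-1,1)$ and convex on $[0,1).$ Finally set
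$$
  \Theta(c)=\int_0^\infty\psi\big(u_c(r)\big)\frac{dr}{r}.
$$
Geometrically, $\Theta(c)$ is the polar angle swept out between its extreme radii by a curve with $r\,d\theta/d\sigma=u_c(r).$ We shall not need this interpretation.

\begin{lemma}\label{lemma:angle}
Let $|p|<1$ and $\beta>0.$

(a) If $0<c<c^*,$ then $\Theta(c)\geq\pi,$ with strict inequality for $p\neq0.$

(b) If $c<0$ and $p\geq0,$ then $\Theta(c)\geq0.$
\end{lemma}

\begin{proof}
In both cases $f_c$ is negative at $0$ and near $\infty.$ It is positive somewhere: in (a) by the definition of $c^*,$ and in (b) at $z=-c/\beta.$ By \eqref{eq:concave} it has exactly two zeros, both simple. So $\{|u_c|<1\}$ is an interval $(\rho e^{-T},\rho e^T)$ with $\rho,T>0,$ and the integral $\Theta(c)$ converges absolutely.

Put $v(t)=u_c(\rho e^t)$ and $\epsilon=\operatorname{sign}c.$ Then $v(T)=1$ and $v(-T)=\epsilon.$ Since $e^{pt}v(t)$ is a linear combination of $e^t$ and $e^{-t},$ these two values determine it:
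$$
  v(t)=\frac{e^{p(T-t)}\sinh(T+t)+\epsilon\,e^{-p(T+t)}\sinh(T-t)}{\sinh2T}.
$$
We now pair $t$ with $-t.$ Writing $k(s)=e^{ps}+\epsilon e^{-ps},$ we have
\begin{gather*}
  v(t)+v(-t)=\frac{k(T-t)\sinh(T+t)+k(T+t)\sinh(T-t)}{\sinh2T},\\
  \Theta(c)=\int_{-T}^T\frac{\psi(v(t))+\psi(v(-t))}{2}\,dt.
\end{gather*}

In case (a) we have $k(s)\geq2$ for $s>0,$ strictly if $p\neq0.$ Hence $\frac12(v(t)+v(-t))\geq\cosh t/\cosh T$ for $|t|<T.$ As $0<v<1$ there, convexity and monotonicity of $\psi$ give
$$
  \Theta(c)\geq\int_{-T}^T\psi\left(\frac{\cosh t}{\cosh T}\right)dt
  =\int_{-T}^T\frac{\cosh t\,dt}{\sqrt{\sinh^2T-\sinh^2t}}=\pi,
$$
again strictly if $p\neq0.$

In case (b) we have $k(s)\geq0$ for $s>0,$ so $v(t)\geq-v(-t).$ As $\psi$ is odd and increasing on $(-1,1),$ it follows that $\psi(v(t))+\psi(v(-t))\geq0.$
\end{proof}
\smallskip

We can now prove the inequality for a single curve.

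\begin{proposition}\label{proposition:curve}
Let $-1\leq p<1,$ and let $\Gamma$ be a piecewise $C^1$ Jordan curve whose interior $D$ has area $\pi R^2.$ If $p<0,$ assume that $0\in D.$ Then
$$
  \int_\Gamma|x|^pd\sigma\geq2\pi R^{p+1}.
$$
If equality holds, then $\Gamma$ is a circle, centered at the origin unless $p=0.$
\end{proposition}

\begin{proof}
\textit{Step 1.} Parametrize $\Gamma$ counterclockwise by arc length and use polar coordinates $r,\theta.$ Except at the corners, and at the origin if it lies on $\Gamma,$ we have $r'^2+(r\theta')^2=1$ and $r^2\theta'=\langle x,\nu\rangle.$ The formulas for area and winding number read
$$
  \int_\Gamma r^2\theta'd\sigma=2\pi R^2,\qquad
  \int_\Gamma\theta'd\sigma=
  \begin{cases}2\pi&\text{if }0\in D,\\ 0&\text{if }0\notin\overline D.\end{cases}
$$
This settles $p=-1,$ because $1/r\geq\theta'$ with equality only where $r'=0.$ So let $|p|<1,$ and let $m$ and $M$ be the minimum and maximum of $r$ on $\Gamma.$ If $m=M,$ then $\Gamma=\partial B_R$ and we are done. Assume $m<M.$

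Put $\epsilon=1$ if $0\in D$ and $\epsilon=-1$ otherwise. Choose $\alpha,\beta$ so that $\beta M^2+\alpha=M^q$ and $\beta m^2+\alpha=\epsilon m^q,$ that is,
$$
  \beta=\frac{M^q-\epsilon m^q}{M^2-m^2}>0,\qquad
  \alpha=\frac{m^qM^q\,(\epsilon M^{2-q}-m^{2-q})}{M^2-m^2}.
$$
Then $\alpha>0$ if $0\in D,$ $\alpha=0$ if $0\in\Gamma,$ and $\alpha<0$ if $0\notin\overline D.$ In all three cases $\int_\Gamma\alpha\theta'd\sigma=2\pi\alpha^+,$ where $\alpha^+=\max\{\alpha,0\}.$ Moreover $f_\alpha$ vanishes at $m^2$ and $M^2.$ By \eqref{eq:concave} we thus have $|u_\alpha|<1$ exactly on $(m,M),$ and in particular $\alpha<c^*.$

The Cauchy-Schwarz inequality in $\re^2$ gives, along $\Gamma,$
\begin{equation}\label{eq:CS}
  1\geq u_\alpha(r)\,r\theta'+\sqrt{1-u_\alpha(r)^2}\;|r'|.
\end{equation}
Multiply by $r^p$ and integrate. The first term on the right becomes $(\beta r^2+\alpha)\theta'.$ For the second we use that $r$ travels from $m$ to $M$ and back. We obtain
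\begin{equation}\label{eq:calibration}
  \int_\Gamma|x|^pd\sigma\geq2\pi\beta R^2+2\pi\alpha^++2J,\qquad
  J=\int_m^Mr^p\sqrt{1-u_\alpha(r)^2}\,dr.
\end{equation}

\textit{Step 2.} For fixed $r>0,$ the substitution $w=u_c(r)$ and the oddness of $\psi$ give
$$
  \int_\alpha^\infty\psi(u_c(r))\,dc=r^q\int_{u_\alpha(r)}^\infty\psi(w)\,dw=
  \begin{cases}r^q\sqrt{1-u_\alpha(r)^2}&\text{if }m<r<M,\\ 0&\text{otherwise.}\end{cases}
$$
With $|\psi|$ in place of $\psi,$ the integral is at most $2r^q$ and vanishes for large $r.$ So we may integrate against $dr/r$ and apply Fubini's theorem. Since $u_c\geq1$ for $c\geq c^*,$ the result is
\begin{equation}\label{eq:fubini}
  J=\int_\alpha^{c^*}\Theta(c)\,dc.
\end{equation}
Negative values of $c$ occur only if $0\notin\overline D,$ and then $p\geq0$ by hypothesis. Lemma \ref{lemma:angle} therefore yields $J\geq\pi(c^*-\alpha^+).$ By \eqref{eq:calibration} and the definition of $c^*,$
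\begin{equation}\label{eq:final}
  \int_\Gamma|x|^pd\sigma\geq2\pi(\beta R^2+c^*)\geq2\pi R^q.
\end{equation}
If $p\neq0,$ the first inequality is strict by Lemma \ref{lemma:angle} (a), since $\alpha^+<c^*.$ So in that case equality is possible only when $m=M.$
\smallskip

\textit{Step 3.} It remains to discuss equality for $p=0.$ The problem is now translation invariant, so we may place the origin at any point $y\in\Gamma.$ Then $\alpha=0$ and $u_\alpha(r)=\beta r.$ Equality at the end of \eqref{eq:final} says that $R$ maximizes $r-\beta r^2,$ so $\beta=1/(2R).$ Equality in \eqref{eq:CS} then gives $r\theta'=r/(2R)$ almost everywhere. By continuity, every $x\in\Gamma$ which is not a corner satisfies
$$
  2R\,\langle x-y,\nu(x)\rangle=|x-y|^2,\quad\text{ that is, }\quad
  \big|y-\big(x-R\nu(x)\big)\big|=R.
$$
Fixing one such $x$ and letting $y$ vary shows that $\Gamma$ is a circle.
\end{proof}
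\smallskip

\begin{proof}[Proof (Theorem \ref{theorem:main} for $-1\leq p<1$).]
Let $\Gamma_1,\ldots,\Gamma_l$ be the outer curves of the components of $\Omega,$ and let $\pi R_j^2$ be the area enclosed by $\Gamma_j.$ Then $\sum_j\pi R_j^2\geq|\Omega|.$ If $p<0,$ then $l=1$ and $\Gamma_1$ encloses the origin. So Proposition \ref{proposition:curve} applies to each $\Gamma_j,$ and because $0\leq p+1<2,$
$$
  \frac{1}{2\pi}\int_{\delomega}|x|^pd\sigma
  \geq\sum_{j=1}^l\frac{1}{2\pi}\int_{\Gamma_j}|x|^pd\sigma
  \geq\sum_{j=1}^lR_j^{p+1}
  \geq\Big(\sum_{j=1}^lR_j^2\Big)^{\frac{p+1}{2}}
  \geq\left(\frac{|\Omega|}{\pi}\right)^{\frac{p+1}{2}}.
$$
This proves (i) and (ii). The first inequality is strict if $\Omega$ has a hole, and the third is strict if $l>1.$ Hence equality in \eqref{eq:main} implies $\delomega=\Gamma_1,$ and (iii) follows from Proposition \ref{proposition:curve}.
\end{proof}

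\section{Application: The Hardy-Sobolev Inequality}

The applications in \cite{Csato1} use only the statement of Theorem \ref{theorem:main}, so they too no longer depend on conformal mapping. We recall the main one, with the argument given there. Let $0\leq p\leq1,$ $\kappa=2/(p+1)$ and $g\in C_c^\infty(\re^2).$ By Sard's theorem, Theorem \ref{theorem:main} (ii) applies to $\{|g|>t\}$ for almost every $t\in(0,\max|g|).$ Minkowski's integral inequality and the coarea formula then give
\begin{align*}
  \|g\|_{L^\kappa}\leq\int_0^\infty\big|\{|g|>t\}\big|^{1/\kappa}dt
  &\leq\frac{\pi^{1/\kappa}}{2\pi}\int_0^\infty\int_{\{|g|=t\}}|x|^pd\sigma\,dt\\
  &=\frac{\pi^{1/\kappa}}{2\pi}\int_{\re^2}|\nabla g|\,|x|^pdx.
\end{align*}
Approximating the characteristic function of $B_1$ shows that the constant cannot be improved.

\end{document}
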